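\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,mathtools,amssymb,amsthm,enumitem}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{procedure}[theorem]{Procedure}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=*,itemsep=3pt}

\title{Anchor triangles and nine-point crescent configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A crescent configuration is a planar set of $n$ points in general position
in which, for each $1\le k\le n-1$, exactly one distance occurs $k$ times.
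Wang showed by computer that there is none with $n=9$. We give a short
reduction of this theorem to a single finite search. Three of the nine
points avoid the two rarest distances, and the distances to these three
points serve as coordinates for the whole set. We have not run the search,
so this note is not a complete new proof of Wang's theorem. We do prove,
without computation and for every $n\ge9$, that no crescent configuration
lies in a non-arithmetic lattice.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

In an arithmetic progression of $n$ points on a line, the distances occur
$1,2,\ldots,n-1$ times. Erd\H{o}s asked whether the same counts can arise
when lines and circles are not allowed to contain many points, and he
expected a negative answer for large $n$ \cite{Erdos1986}.

\begin{definition}\label{def:crescent}
A finite subset of $\R^2$ is in \emph{general position} if every line
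contains at most two of its points and every circle at most three. An
$n$-point set in general position is a \emph{crescent configuration} if
its $\binom n2$ pairs determine $n-1$ distances, which occur
$1,2,\ldots,n-1$ times in some order.
\end{definition}

Examples are known for $n\le8$, the largest being Pal\'asti's subset of the
triangular lattice \cite{Palasti1989}. Burt et al.\ \cite{Burt2016}, who
named these configurations, found no nine-point example in a $91$-point
region of that lattice. Chen et al.\ \cite{Chen} study small configurations
through their patterns of equal distances. The case $n=9$ was settled
recently.

\begin{theorem}[Wang \cite{Wang}]\label{thm:wang}
No crescent configuration has nine points.
\end{theorem}

Wang's proof starts from six points that avoid the two rarest distances. A
computation reduces the possible patterns on these points to $4\,637$. For
$4\,450$ of them the distances are found in number fields, and the other
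three points are added in two stages. The remaining $187$ patterns may be
flexible. They are handled by a second search, divided into seven cases
according to the position of the rare pairs.

Our aim was a simpler proof of Theorem~\ref{thm:wang}, and we fall short of
it. We obtain a shorter reduction, but it ends in a computation that we have
not performed.

\begin{theorem}\label{thm:reduction}\leavevmode
\begin{enumerate}
\item Every nine-point crescent configuration contains a triangle with the
following property. The other six points belong to a list of at most $6^3$
points, obtained by linear equations from the triangle and the six most
frequent squared distances.
\item Theorem~\ref{thm:wang} holds if and only if the system
\eqref{eq:system} has no real solution for any pattern returned by
Procedure~\ref{proc:search}.
\end{enumerate}
\end{theorem}

The only nonexistence statement that we prove outright concerns lattices.
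A lattice $\Z e+\Z f\subset\R^2$ is \emph{arithmetic} if the vector
$(|e|^2,\,e\cdot f,\,|f|^2)$ is a real multiple of a rational vector.

\begin{theorem}\label{thm:lattice}
For $n\ge9$, no $n$-point crescent configuration is contained in a
non-arithmetic lattice.
\end{theorem}

This covers all but countably many similarity classes of lattices. It does
not cover the square or the triangular lattice.

The observation behind Theorem~\ref{thm:reduction} is that the two rarest
distances involve at most six points. Three points therefore see only the
other six distances, and every point is located by its distances to these
three. This description applies to all points at once. It does not depend
on how the rare pairs are placed, on how many distances a six-point subset
has, or on whether that subset is rigid.

The other ingredients are borrowed. Setting aside the two rarest distances,
and recovering a point from three known ones, are ideas of Wang
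\cite{Wang}. Distances to a triangle are the classical tripolar
coordinates, and the relation among them is Euler's; see \cite{Bottema}.
Generating patterns and filtering them by Gr\"obner bases is the method of
Sz\"oll\H{o}si and \"Osterg\aa rd \cite{SO}, who also list candidate points
by their distances to a fixed simplex. The proof of
Theorem~\ref{thm:lattice} counts isosceles triangles in two ways, as in an
argument of Szemer\'edi recorded in \cite{Erdos1975}. Its last step is close
to K\"uhnlein's criterion, by which a lattice with three pairwise
independent vectors of equal length is arithmetic; see \cite{MoreeOsburn}.
No result of \cite{Wang} is used in our proofs.

Sections~\ref{sec:anchors} and~\ref{sec:cubics} translate the problem into
cubic equations. Section~\ref{sec:generation} proves
Theorem~\ref{thm:reduction} and states what remains to be done.
Section~\ref{sec:lattices}, which is independent of the others, proves
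Theorem~\ref{thm:lattice}.

\section{Anchor triangles and distance patterns}\label{sec:anchors}

Let $P$ be a nine-point crescent configuration, and let $\delta_k$ be its
squared distance of multiplicity $k$. As in \cite{Wang}, a pair is
\emph{low} if its squared distance is $\delta_1$ or $\delta_2$. There are
three low pairs. We divide the indices into the \emph{blocks}
$\{1,2,3\}$, $\{4,5,6\}$ and $\{7,8,9\}$.

\begin{lemma}\label{lem:anchor}
The points of $P$ can be numbered $p_1,\ldots,p_9$ so that every low pair
avoids the first block and meets the third.
\end{lemma}

\begin{proof}
The low pairs have at most six endpoints. Let $p_1,p_2,p_3$ be three points
that are not endpoints. Choose an endpoint of each low pair, and enlarge
the chosen set to three points without using $p_1,p_2,p_3$. Call these
points $p_7,p_8,p_9$.
\end{proof}

We call such a numbering \emph{anchored}, and $p_1p_2p_3$ its \emph{anchor
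triangle}. Pairs of indices are listed in the order
\begin{equation}\label{eq:order}
12,\ 13,\ 23,\ 14,\ 24,\ 34,\ 15,\ \ldots,\ 89.
\end{equation}

\begin{definition}\label{def:pattern}
A \emph{pattern} assigns one of the variables $z_1,\ldots,z_8$, written
$D_{ij}=D_{ji}$, to each pair in an initial segment of \eqref{eq:order} of
length at least three. The variables $z_1,z_2$ may be assigned only to
pairs that avoid the first block and meet the third. We put $D_{ii}=0$.

A pattern is \emph{complete} if all $36$ pairs are labeled, $z_1$ occurs
once, $z_2$ occurs twice, and $z_3,\ldots,z_8$ occur $3,\ldots,8$ times in
some order.
\end{definition}

An anchored numbering of $P$ gives a complete pattern when we write
$z_1,z_2$ for $\delta_1,\delta_2$ and $z_3,\ldots,z_8$ for
$\delta_3,\ldots,\delta_8$ in any order. The initial segments of patterns
obtained in this way are called \emph{genuine}.

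\section{Cubic relations}\label{sec:cubics}

\subsection{Tripolar coordinates}

Given $a,b,c$ and $s=(s_1,s_2,s_3)$, define
\begin{align*}
\Delta&=4bc-(b+c-a)^2,\\
Q(s)&=a(s_1-s_2)(s_1-s_3)+b(s_2-s_1)(s_2-s_3)+c(s_3-s_1)(s_3-s_2).
\end{align*}
The value $Q(s)$ does not change when a multiple of $(1,1,1)$ is added to
$s$.

\begin{lemma}\label{lem:tripolar}
Let $p_1,p_2,p_3\in\R^2$ be noncollinear, and put $a=|p_2-p_3|^2$,
$b=|p_1-p_3|^2$, $c=|p_1-p_2|^2$ and
\[
u(x)=\bigl(|x-p_1|^2,\ |x-p_2|^2,\ |x-p_3|^2\bigr)\qquad(x\in\R^2).
\]
Then $\Delta>0$, and the following statements hold.
\begin{enumerate}
\item For all $x,y\in\R^2$ we have $Q(u(x)-u(y))=\Delta|x-y|^2$.
\item A vector $v\in\R^3$ equals $u(x)$ for some $x$ if and only if
$Q(v-u(p_1))=\Delta v_1$. The point $x$ is then determined by two linear
equations.
\item Points $x_1,\ldots,x_m$, where $m\ge3$, are distinct and in general
position if and only if every $4\times4$ minor of the matrix with rows
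\[
(1,u(x_1)),\ \ldots,\ (1,u(x_m)),\ (0,1,1,1)
\]
is nonzero.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate so that $p_1=0$. Then $2p_2\cdot p_3=b+c-a$, and hence
$\Delta=4\det(p_2,p_3)^2>0$.

For (i), let $w=x-y$ and $s=u(x)-u(y)$. Put
$\alpha=s_1-s_2=2w\cdot p_2$ and $\beta=s_1-s_3=2w\cdot p_3$. Then
\[
Q(s)=b\alpha^2-(b+c-a)\alpha\beta+c\beta^2=|\alpha p_3-\beta p_2|^2.
\]
The vector $\alpha p_3-\beta p_2$ is $2\det(p_2,p_3)$ times the rotation of
$w$ through a right angle. Indeed, both expressions are bilinear and
alternating in $(p_2,p_3)$, and they agree on the standard basis. This
proves (i).

For $(t,v)\in\R\times\R^3$, let $\xi(t,v)\in\R^2$ be the unique solution of
\begin{equation}\label{eq:linear}
2\xi\cdot p_2=v_1-v_2+ct,\qquad 2\xi\cdot p_3=v_1-v_3+bt.
\end{equation}
Expanding the squared distances shows that $x=\xi(1,v)$ if and only if
$v=u(x)+h(1,1,1)$ for some $h\in\R$. For this $x$ and $h$, part (i) gives
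\[
Q(v-u(p_1))=\Delta|x|^2=\Delta(v_1-h).
\]
The equation in (ii) therefore says exactly that $h=0$.

For (iii), apply the invertible linear map
$(t,v)\mapsto(t,\xi(t,v),v_1)$ to every row. It sends $(1,u(x))$ to
$(1,x,|x|^2)$ and $(0,1,1,1)$ to $(0,0,0,1)$. A minor using the last row
vanishes exactly when the three points involved lie on a line, which
includes the case that two of them coincide. For four distinct points, the
corresponding minor vanishes exactly when they satisfy a nontrivial
equation $\gamma_0+\gamma\cdot x+\gamma_1|x|^2=0$, that is, when they lie
on a line or a circle.
\end{proof}

\subsection{The system of a pattern}

Fix a pattern, and define $\Delta$ and $Q$ using $a=D_{23}$, $b=D_{13}$ and
$c=D_{12}$. Let $m$ be the largest index for which
\[
u_j=(D_{1j},D_{2j},D_{3j})
\]
is defined for all $j\le m$. Consider the cubic forms
\[
E_{ij}=Q(u_i-u_j)-\Delta D_{ij},
\]
where $(i,j)$ runs over the pairs $(1,j)$ with $4\le j\le m$ and the
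labeled pairs with $4\le i<j$. Let $N$ be the product of all differences
$z_k-z_l$ with $k<l$ and all $4\times4$ minors of the matrix with rows
$(1,u_1),\ldots,(1,u_m),(0,1,1,1)$. The \emph{system} of the pattern is
\begin{equation}\label{eq:system}
E_{ij}=0\ \text{ for all these }(i,j),\qquad N\ne0,\qquad \Delta>0,\qquad c>0.
\end{equation}
A complete pattern has $6+15=21$ equations. Only three of them involve
$z_1$ or $z_2$, and they are linear in these variables.

\begin{proposition}\label{prop:system}
The system of a genuine pattern has a real solution. Conversely, a real
solution of the system of a complete pattern yields a nine-point crescent
configuration.
\end{proposition}

\begin{proof}
For a genuine pattern, give each variable the squared distance that it
names. These eight values are distinct, and $u_j=u(p_j)$ for $j\le m$.
Parts (i) and (iii) of Lemma~\ref{lem:tripolar} give \eqref{eq:system}.

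Now take a real solution for a complete pattern. Since $c>0$ and
$\Delta>0$, the matrix
\[
\begin{pmatrix}c&(b+c-a)/2\\(b+c-a)/2&b\end{pmatrix}
\]
is positive definite. It is the Gram matrix of a basis $p_2,p_3$ of $\R^2$.
With $p_1=0$ we have $u(p_j)=u_j$ for $j\le3$. For $j\ge4$, the equation
$E_{1j}=0$ and Lemma~\ref{lem:tripolar}(ii) provide a point $p_j$ with
$u(p_j)=u_j$. Thus $|p_i-p_j|^2=D_{ij}$ whenever $i\le3$. The other
equations and Lemma~\ref{lem:tripolar}(i) give the same equality for
$4\le i<j$.

Since $N\ne0$, the nine points are distinct and in general position, and
the eight variables have distinct values. The pattern is complete, so the
multiplicities are $1,\ldots,8$.
\end{proof}

\section{Exhaustive generation}\label{sec:generation}

Suppose that two patterns label exactly the pairs within $\{1,\ldots,m\}$.
They are \emph{equivalent} if one becomes the other after a renaming of
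$z_3,\ldots,z_8$ and a permutation of $\{1,\ldots,m\}$ that keeps every
index in its block.

\begin{procedure}\label{proc:search}
Begin with all patterns on the pairs $12,13,23$. Repeatedly extend each
pattern to the next pair of \eqref{eq:order} in every way permitted by
Definition~\ref{def:pattern}. Discard a pattern if
\begin{enumerate}
\item $z_1$ occurs more than once, $z_2$ more than twice, or any variable
more than eight times; or
\item its forms $E_{ij}$, together with $1-yN$, generate the unit ideal of
$\Q[z_1,\ldots,z_8,y]$.
\end{enumerate}
Whenever the labeled pairs are exactly those within some
$\{1,\ldots,m\}$, keep one surviving pattern from each equivalence class.
After the last pair, return the patterns that are complete.
\end{procedure}

The procedure terminates, since there are finitely many patterns and test
(ii) is a Gr\"obner basis computation.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
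For (i), take an anchor triangle. For $j\ge4$ we have
$u(p_j)\in\{\delta_3,\ldots,\delta_8\}^3$, and $p_j$ is recovered from this
vector by \eqref{eq:linear} with $t=1$.

For (ii), suppose that a nine-point crescent configuration exists. We show
that every stage of the procedure retains a genuine pattern. This holds at
the start by Lemma~\ref{lem:anchor}. A genuine pattern with fewer than $36$
labeled pairs has a genuine extension to the next pair. That extension
passes the first test. It also passes the second, because the solution in
Proposition~\ref{prop:system}, together with $y=1/N$, is a common zero of
the generators. Finally, a permutation within the blocks takes anchored
numberings to anchored numberings, so a pattern equivalent to a genuine
one is genuine.

The procedure therefore returns a genuine pattern, whose system has a real
solution by Proposition~\ref{prop:system}. Conversely, every returned
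pattern is complete, so by the same proposition a real solution of its
system gives a nine-point crescent configuration.
\end{proof}

\subsection*{The step not carried out}
To obtain a proof of Theorem~\ref{thm:wang}, one must run
Procedure~\ref{proc:search} and check that \eqref{eq:system} has no real
solution for any pattern it returns. The latter question is decidable
\cite{BPR}, and it does not arise if the output is empty. We have done
neither computation. Wang's theorem implies that no real solution would be
found, but that implication cannot be used to reprove it.

We also make no claim about running time. The first six points still
require an enumeration of patterns with at most six distances. Moreover,
the additional steps in \cite{Wang} confine the algebra there to linear
systems of bounded size and small number fields, while test (ii) has no
comparable bound.

\section{An elementary obstruction in lattices}\label{sec:lattices}

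An \emph{isosceles triple} of a set consists of a point $x$, its
\emph{apex}, and an unordered pair $\{y,z\}$ of other points, its
\emph{base}, with $|x-y|=|x-z|$. An equilateral triangle gives three such
triples.

\begin{lemma}\label{lem:many}
An $n$-point crescent configuration has at least $n(n-2)/4$ isosceles
triples.
\end{lemma}

\begin{proof}
Consider the distance of multiplicity $k$, and let $d_x$ be the number of
points at this distance from $x$. Since $\binom d2\ge d-1$ for every integer
$d\ge0$, this distance contributes
\[
\sum_x\binom{d_x}{2}\ge\sum_x(d_x-1)=2k-n
\]
triples. Summing over $n/2<k\le n-1$ gives
\[
(n-2)+(n-4)+\cdots=\left\lfloor\frac{(n-1)^2}{4}\right\rfloor
\ge\frac{n(n-2)}{4}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:few}
In a set of $n\ge3$ points in general position, at most $n-2$ isosceles
triples have their base parallel to a given line.
\end{lemma}

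\begin{proof}
Take the line to be horizontal. The first coordinate of an apex lies
strictly between those of the two points of its base. Hence a leftmost
point and a rightmost point, which are different, are not apexes of such
triples.

Suppose that a point is the apex of two triples with horizontal bases
$\{y,z\}$ and $\{y',z'\}$. Reflection in the vertical line through that
point interchanges $y$ with $z$ and $y'$ with $z'$, so the bases are
disjoint. The circle through $y,z,y'$ is symmetric about this line and
therefore contains $z'$. This contradicts general position. Thus each of
the other $n-2$ points is an apex at most once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Let $P\subset\Z e+\Z f$ be a crescent configuration with $n\ge9$ points.
Since $n(n-2)/4>2(n-2)$, Lemmas~\ref{lem:many} and~\ref{lem:few} show that
the bases of its isosceles triples have at least three directions.

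Let $V$ be the space of real symmetric bilinear forms $B$ on $\R^2$ such
that
\[
B(y-x,y-x)=B(z-x,z-x)
\]
for every isosceles triple $(x,\{y,z\})$ of $P$. These are linear equations
with integer coefficients in $B(e,e)$, $B(e,f)$ and $B(f,f)$. Hence $V$ has
a basis of forms for which these three values are rational. It also
contains the Euclidean inner product.

Write $B\in V$ as $B(v,w)=Sv\cdot w$ with $S$ symmetric. For an isosceles
triple, put $v=y-z$ and $w=y+z-2x$. The vector $w$ is nonzero because
$x,y,z$ are not collinear. The defining equation, applied to the inner
product and to $B$, gives
\[
v\cdot w=0,\qquad Sv\cdot w=0.
\]
So $Sv$ is a multiple of $v$, and every base direction is an eigendirection
of $S$. A linear map of the plane with three eigendirections is scalar.
Therefore $V$ is spanned by the inner product. The vector
$(|e|^2,\,e\cdot f,\,|f|^2)$ is then a multiple of a rational vector, and
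the lattice is arithmetic.
\end{proof}

\end{document}
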